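\documentclass{amsart}

\usepackage{a4wide}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\def\A{\mathcal A}
\def\R{\mathcal R}
\def\E{\mathcal E}
\def\El{\mathcal E_\ell}
\def\Er{\mathcal E_r}
\def\Lu{\mathcal L(u)}

\title{Counting return words by inclusion and exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Balkov\'a, Pelantov\'a and Steiner proved that, in a uniformly recurrent
word without weak bispecial factors, all factors have $m$ return words
if and only if the complexity is $(m-1)n+1$.
We obtain both implications from one identity, valid in every uniformly
recurrent word: the number of return words of $w$ is the number of
letters plus the sum of the bilateral orders of the factors that avoid
$w$.
Its proof is inclusion--exclusion for two sets.
The identity also gives a short proof of their characterization of the
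case $m=3$.
\end{abstract}

\maketitle

\section{Introduction}

The occurrences of a factor $w$ cut an infinite word into pieces, which
are called the return words of $w$, following Durand~\cite{Durand}.
If there are $m$ different pieces whatever the choice of $w$, the
infinite word is said to have the property $R_m$.
By a theorem of Vuillon~\cite{Vuillon}, the words with $R_2$ are the
Sturmian words, and by Justin and Vuillon~\cite{JusVui}, the
Arnoux-Rauzy words on $m$ letters have $R_m$.

Balkov\'a, Pelantov\'a and Steiner~\cite{BPS} found the general result
behind these examples.
Their main theorem says that, for a uniformly recurrent word in which no
factor has negative bilateral order, $R_m$ is equivalent to the
complexity being $(m-1)n+1$.
They count the return words as the leaves of a tree.
By prolonging right special factors to the left, they then compare the
branching of this tree with the growth of the complexity, once from
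below and once from above.
Berth\'e et al.~\cite[Section~2.5]{Tree} state the corresponding
inequalities for bilateral orders of either constant sign.

The simplest earlier argument known to us is due to Dolce and
Perrin~\cite[Theorem~3]{DoPe}.
It counts the return words, even those of a bifix code, when all
non-empty factors have bilateral order zero, and so gives the
implication from the complexity to $R_m$.
It has three steps.
The number of leaves of the tree is written as a weighted sum over inner
nodes; these nodes are shown to form a maximal suffix code in the
language; and the weights are normalized to a left probability
distribution, whose mass on such a code is known from Berstel et
al.~\cite[Proposition~3.3.4]{Bifix}.

We replace these steps by a single count, which gives both implications.
Cassaigne~\cite{Cass} obtained the second difference of the complexity
by adding up the bilateral orders of the factors of a given length.
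In Section~\ref{count}, we add them up over the factors that avoid $w$
instead.
The four terms of the bilateral order then become the four terms of the
inclusion--exclusion formula for two sets, and this formula counts the
return words of $w$.
No tree, code, prolongation of factors or induction is involved, and the
bilateral orders may have arbitrary signs.
We have not found this identity in the literature, apart from the case
in which only the empty word contributes to the sum, which is
\cite[Corollary~1]{DoPe}.

The main theorem of~\cite{BPS} is read off in Section~\ref{conditions}.
In Section~\ref{R2R3}, we use the identity once more to reprove another
result of~\cite{BPS}: for $m\le3$, the condition on the bilateral orders
is itself a consequence of $R_m$.
The proofs of both theorems are self-contained.

\section{Basic definitions}\label{definitions}

Throughout, $u=u_0u_1\cdots$ is an infinite word, $\A$ is the finite set
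of letters that occur in it, and $m$ is a positive integer.
We write $\Lu$ for the set of factors of $u$, including the empty word
$\varepsilon$, and $\mathcal L_n(u)$ for those of length $n$.
The {\em complexity} of $u$ is $C(n)=\#\mathcal L_n(u)$.

If a factor $w$ occurs at positions $j<k$ of $u$ and at no position in
between, then $r=u_j\cdots u_{k-1}$ is a {\em return word} of $w$, and
$rw$ is a {\em complete return word}.
Let $\R(w)$ be the set of return words of $w$.
We have $\R(\varepsilon)=\A$.
For $w\ne\varepsilon$, the complete return words are the factors
containing exactly two occurrences of $w$, one as a prefix and one as a
suffix.
The word $u$ satisfies $R_m$ if $\#\R(w)=m$ for all $w\in\Lu$.

We call $u$ {\em uniformly recurrent} if the set
$$
F(w)=\{v\in\Lu\mid w\text{ does not occur in }v\}
$$
is finite for every $w\in\Lu$.

The {\em extensions} of a factor $v$ are collected in the sets
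\begin{gather*}
\El(v)=\{a\in\A\mid av\in\Lu\},\qquad
\Er(v)=\{b\in\A\mid vb\in\Lu\},\\
\E(v)=\{(a,b)\in\A\times\A\mid avb\in\Lu\},
\end{gather*}
and its {\em bilateral order} is
$$
B(v)=\#\E(v)-\#\El(v)-\#\Er(v)+1.
$$
The factor $v$ is {\em weak bispecial} if $B(v)<0$, and {\em right
special} if $\#\Er(v)\ge2$.

\section{A formula for the number of return words}\label{count}

\begin{proposition}\label{identity}
If $u$ is uniformly recurrent, then every factor $w$ satisfies
\begin{equation}\label{returns}
\#\R(w)=\#\A+\sum_{v\in F(w)}B(v).
\end{equation}
\end{proposition}

\begin{proof}
For $w=\varepsilon$, the sum is empty and $\R(w)=\A$.
Let $w\ne\varepsilon$ and $F=F(w)$.
Consider the following three sets of non-empty factors:
\begin{align*}
P&=\A F\cap\Lu
&&\text{($w$ may occur only as a prefix),}\\
S&=F\A\cap\Lu
&&\text{($w$ may occur only as a suffix),}\\
T&=\A\cup(\A F\A\cap\Lu)
&&\text{($w$ may occur only as a prefix, as a suffix, or both).}
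\end{align*}
Then $P\cup S\subseteq T$, and $T\setminus(P\cup S)$ is the set of
complete return words of $w$.
A non-empty factor lies in $P\cap S$ exactly when it avoids $w$ or
equals $w$.
Thus $P\cap S=(F\setminus\{\varepsilon\})\cup\{w\}$ has $\#F$ elements,
and inclusion--exclusion gives
\begin{align*}
\#\R(w)&=\#T-\#P-\#S+\#F\\
&=\#\A+\sum_{v\in F}\bigl(\#\E(v)-\#\El(v)-\#\Er(v)+1\bigr).\qedhere
\end{align*}
\end{proof}

\noindent{\it Example.}
In the Thue-Morse word $0110100110010110\cdots$, we have
$F(01)=\{1^i0^j\mid0\le i,j\le2\}$.
Here $B(\varepsilon)=B(10)=1$, and the other seven words have bilateral
order $0$.
So $01$ has $2+1+1$ return words; they are $01$, $010$, $011$ and
$0110$.

\section{Conditions for property $R_m$}\label{conditions}

Summing the definition of $B(v)$ over the factors of length $n$ gives
Cassaigne's formula
\begin{equation}\label{complexity}
C(n+2)-2C(n+1)+C(n)=\sum_{v\in\mathcal L_n(u)}B(v).
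\end{equation}
A comparison of (\ref{returns}) with (\ref{complexity}) yields the main
theorem.

\begin{thm}[Balkov\'a, Pelantov\'a and
Steiner~{\cite[Theorem~4.5]{BPS}}]\label{main}
Let $u$ be uniformly recurrent and without weak bispecial factors.
Then $R_m$ holds for $u$ if and only if $C(n)=(m-1)n+1$ for all $n\ge0$.
\end{thm}

\begin{proof}
By (\ref{returns}) and $\R(\varepsilon)=\A$, the property $R_m$ means
that $\#\A=m$ and that $B$ has sum zero on every set $F(w)$.
By (\ref{complexity}), $C(0)=1$ and $C(1)=\#\A$, the condition on the
complexity means that $\#\A=m$ and that $B$ has sum zero on every set
$\mathcal L_n(u)$.
The sets $\mathcal L_n(u)$ cover $\Lu$, and so do the sets $F(w)$,
because $v\in F(w)$ whenever $w$ is longer than $v$.
Since $B\ge0$, both conditions therefore say that $\#\A=m$ and $B(v)=0$
for all $v\in\Lu$.
\end{proof}

\noindent{\it Remark.}
The same proof applies if $B(v)\le0$ for all factors $v$.

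\section{Properties $R_2$ and $R_3$}\label{R2R3}

A word satisfying $R_m$ is uniformly recurrent.
Indeed, each of its prefixes occurs twice, so each factor occurs
infinitely often, and the gaps are bounded by the length of the longest
return word.
Hence Proposition~\ref{identity} applies to it.

As in \cite[Section~5]{BPS}, we rule out a weak bispecial factor by
comparing it with an extension by one letter.
With (\ref{returns}), this can be done for all $m\le3$ at once, and
without distinguishing cases according to the number of extensions.
Note that $B(v)=0$ if $v$ is not right special, since $\Er(v)=\{b\}$
implies $\E(v)=\El(v)\times\{b\}$.

\begin{lemma}\label{bound}
If $u$ satisfies $R_m$ and $w$ is a factor with $B(w)\ne0$, then
$B(w)\ge3-m$.
\end{lemma}

\begin{proof}
Let $X$ consist of the right special factors $aw$, $a\in\A$, and of the
factors $wb$, $b\in\A$, that are prefixes of at least two complete
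return words of $w$.
Every factor $aw$ has a right extension, and every factor $wb$ is a
prefix of at least one of the $m$ complete return words.
Therefore
$$
\#X\le\bigl(\#\E(w)-\#\El(w)\bigr)+\bigl(m-\#\Er(w)\bigr)=B(w)+m-1.
$$
Suppose that $B(w)\le2-m$.
Then $X\subseteq\{x\}$ for some factor $x\in\A w\cup w\A$.

We claim that every right special factor $v\ne w$ containing $w$
contains $x$.
Let $s$ be the suffix of $v$ that starts at the last occurrence of $w$.
If $s=w$, then $v$ ends with a right special factor $aw$, which lies in
$X$.
Otherwise $s$ starts with some $wb$.
Since $w$ occurs only once in $s$, the words $sc$, $c\in\Er(v)$, are
prefixes of distinct complete return words of $w$, and so $wb\in X$.
This proves the claim.

We have $F(w)\subseteq F(x)$, and by the claim $F(x)\setminus F(w)$
consists of $w$ and of factors that are not right special.
Now (\ref{returns}) gives $B(w)=\#\R(x)-\#\R(w)=0$, a contradiction.
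\end{proof}

For $m\le3$, the lemma excludes weak bispecial factors.
Together with Theorem~\ref{main}, this proves the following theorem,
whose case $m=3$ is \cite[Theorem~5.7]{BPS}.

\begin{thm}
Let $m\le3$.
An infinite word satisfies $R_m$ if and only if it is uniformly
recurrent, has no weak bispecial factor, and has complexity $(m-1)n+1$
for all $n\ge0$.
\end{thm}

\noindent{\it Remarks.}
\begin{itemize}
\item
The case $m=2$ is Vuillon's theorem~\cite{Vuillon}.
Indeed, a Sturmian word, that is, a word of complexity $n+1$, is well
known to be uniformly recurrent.
It has only one right special factor of each length, so all its
bilateral orders vanish by (\ref{complexity}).
\item
For $m=4$, Lemma~\ref{bound} shows that every weak bispecial factor has
bilateral order $-1$.
Such factors do occur in the word with property $R_4$ constructed in
\cite[Section~6.1]{BPS}.
\end{itemize}

\end{document}
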